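\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Stability in multifrequency impedance tomography]{A short proof of stability for an inclusion in multifrequency electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ammari and Triki showed that the boundary voltages produced by one current over a band of frequencies determine a star-shaped inclusion with logarithmic stability. We give a short self-contained proof. A radial reflection replaces the spectral analysis of the Neumann--Poincar\'e operator. One convexity lemma for harmonic functions, together with an inversion in a sphere, replaces the stability theory of the Cauchy problem and the boundary doubling inequality. The same proof gives H\"older stability for uniformly analytic inclusions in the plane.
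\end{abstract}

\maketitle

\section{The model and the main results}

Consider a conducting body that fills a smooth bounded domain $\Omega\subset\mathbb R^d$, $d=2,3$. A current $f\in H^{1/2}(\partial\Omega)$ of mean zero, applied at the frequency $\omega$, generates a potential $u(\cdot,\omega)\in H^1(\Omega)$ governed by
\begin{equation}\label{main}
\left\{
\begin{array}{ll}
\nabla\cdot(\sigma\nabla u)=0&\text{in }\Omega,\\
\sigma\,\partial_{\nu_\Omega}u=f&\text{on }\partial\Omega,\\
\int_{\partial\Omega}u\,ds=0,
\end{array}
\right.
\qquad \sigma(x,\omega)=k_0+(k(\omega)-k_0)\chi_D(x).
\end{equation}
Here $\nu_\Omega$ is the outer unit normal, $D\Subset\Omega$ is the inclusion, $k_0>0$ is fixed, and $k$ is continuous with values in $\mathbb C\setminus(-\infty,0]$. Multifrequency electrical impedance tomography seeks $D$ from the traces $u(\cdot,\omega)|_{\partial\Omega}$, $\omega\in(\underline\omega,\overline\omega)$.

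We assume that $f\neq0$ and that $\Sigma:=\{k(\omega):\underline\omega<\omega<\overline\omega\}$ is not a single point. Both conditions are implicit in \cite{AT}, whose proof needs a nonzero potential and a set $\overline\Sigma$ of positive harmonic measure.

\subsection{Main results}
Suppose that $0\in\Omega$ and put $b_1=\operatorname{dist}(0,\partial\Omega)$. Given positive constants $b_0,\delta,m,\varsigma$, let $\mathfrak D$ be the class of inclusions
\[
D=\{x:|x|<\Upsilon(\hat x)\},\quad \hat x=\frac{x}{|x|},\qquad
b_0<\Upsilon<b_1-\delta,\qquad\|\Upsilon\|_{C^{2,\varsigma}}\le m.
\]
A tilde marks the objects attached to a second inclusion $\widetilde D$. We let $\varepsilon\in(0,1)$ be any number such that
\begin{equation}\label{data}
|u(x,\omega)-\tilde u(x,\omega)|\le\varepsilon
\qquad\text{for all }x\in\partial\Omega,\ \omega\in(\underline\omega,\overline\omega).
\end{equation}
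Our purpose is to give a simple proof of the main theorem of Ammari and Triki \cite[Theorem 1.1]{AT}.

\begin{theorem}\label{thm1}
There are $C>0$ and $\tau\in(0,1)$, depending only on $f,\Omega,\mathfrak D,\Sigma$, such that any $D,\widetilde D\in\mathfrak D$ satisfying \eqref{data} obey
\[
|D\Delta\widetilde D|\le C\left(\frac1{\ln(\varepsilon^{-1})}\right)^{\tau}.
\]
In particular, equal data force $D=\widetilde D$.
\end{theorem}

For $d=2$ we view $\Upsilon$ as a function of the polar angle $s$. We call $D$ \emph{$(a,A)$-analytic} if $\Upsilon$ extends holomorphically to the strip $|\operatorname{Im}s|<a$, with $|\Upsilon|\le A$ there. Every analytic inclusion in $\mathfrak D$ has this property for some $a,A>0$.

\begin{theorem}\label{thm2}
Let $d=2$. There are $C>0$ and $\tau'\in(0,1)$, depending only on $f,\Omega,\mathfrak D,\Sigma,a,A$, such that any $(a,A)$-analytic $D,\widetilde D\in\mathfrak D$ satisfying \eqref{data} obey
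\[
|D\Delta\widetilde D|\le C\varepsilon^{\tau'}.
\]
\end{theorem}

This is \cite[Theorem 1.2]{AT}, except that the dependence on $a,A$ is not listed there. Remark \ref{example} shows that it cannot be omitted. In both theorems the proof bounds $\max|\Upsilon-\widetilde\Upsilon|$ as well.

\medskip

The proof in \cite{AT} first recovers the potential $u_0$ of a perfectly conducting inclusion. It uses layer potentials, compactness and symmetrization of the Neumann--Poincar\'e operator, a bound on its eigenvalues, and an eigenfunction expansion. It then recovers $D$ by the scheme of Alessandrini, Beretta, Rosset and Vessella \cite{ABRV}. That part quotes two substantial results: stability up to the boundary for the Cauchy problem, and the boundary doubling inequality of Adolfsson and Escauriaza \cite{AE}. The expansion was later derived more briefly in \cite{ATT}. Cheng, Choulli and Lu \cite{CCL} treated other shapes, assuming that $k(\omega)\to\infty$ along the measured frequencies, and obtained a triple logarithmic modulus.

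We keep from \cite{AT} the passage to $u_0$ by analytic continuation, and from \cite{ABRV} the comparison of an upper and a lower bound for the oscillation of $u_0$. Three observations remove the machinery just listed.
\begin{enumerate}
\item The only spectral information needed is a gap at $0$. Reflection across $\partial D$ along rays provides it.
\item After a small double layer potential is subtracted, $u_0-\tilde u_0$ becomes harmonic in the whole exterior of the inclusions and small far away. No Cauchy problem is left, and the three-ball inequality along a ray suffices.
\item An inversion makes the exterior of $D$ locally star-shaped about a given boundary point, and preserves harmonicity. So the lemma that gives the three-ball inequality also bounds the order of vanishing at $\partial D$.
\end{enumerate}

These tools have precedents. Spectral gaps obtained from extension operators appear in the theory of composites \cite{Br}; see also \cite{BDT} for this and for the resolvent form of \eqref{main}. Lemma \ref{convex} is Almgren's monotonicity formula \cite{GL}, in the boundary form of \cite{AEK,KN}. In \cite{AE} the required geometry is produced by a change of variables that leads to variable coefficients. Making a boundary convex by inversion is familiar from the method of moving planes \cite{FLN}. We prove everything we use, apart from textbook facts on harmonic functions, the regularity estimate \eqref{reg} and the two-constants theorem. One step uses compactness, so the exponents are not explicit.

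Section 2 proves the spectral gap, and Section 3 uses it to retrieve $u_0$ on $\partial\Omega$. Section 4 recovers the inclusion and ends with the proof of both theorems.

\section{A spectral gap for the variational Poincar\'e operator}

Dividing $\sigma$ and $f$ by $k_0$, we take $k_0=1$. Unless stated otherwise, constants are positive and depend only on $f,\Omega,\mathfrak D,\Sigma$. We describe $D\in\mathfrak D$ by its gauge
\[
p(x)=|x|/\Upsilon(\hat x),\qquad D=\{p<1\}.
\]
The function $p$ is positively homogeneous of degree one and $L$-Lipschitz on $\mathbb R^d$, with $L\ge1/b_1$ depending only on $\mathfrak D$.

Equip $H^1_\diamond(\Omega)=\{v\in H^1(\Omega):\int_{\partial\Omega}v\,ds=0\}$ with the scalar product $\langle v,\phi\rangle=\int_\Omega\nabla v\cdot\nabla\bar\phi\,dx$ and its norm $\|\cdot\|$. Define an operator $T$ on this space, and an element $h$ of it, by
\[
\langle Tv,\phi\rangle=\int_D\nabla v\cdot\nabla\bar\phi\,dx,\qquad
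\langle h,\phi\rangle=\int_{\partial\Omega}f\bar\phi\,ds .
\]
Then $T$ is self-adjoint, $0\le T\le I$, and $\ker T$ consists of the functions that are constant on $D$. The potential is the unique solution of
\begin{equation}\label{weak}
\bigl(I+(k(\omega)-1)T\bigr)u=h,
\end{equation}
which is the weak form of \eqref{main}. Let $T_1$ be the restriction of $T$ to $(\ker T)^\perp$.

\begin{lemma}\label{gap}
There is a constant $\lambda\in(0,1)$ such that the spectrum of $T_1$ lies in $[\lambda,1]$ for every $D\in\mathfrak D$.
\end{lemma}

\begin{proof}
The involution $J(x)=x/p(x)^2$ fixes $\partial D$ pointwise. It maps $\Omega\setminus\overline D$ into $D$ with uniform bi-Lipschitz bounds. Given $v\perp\ker T$, let $v_1=v$ in $D$ and $v_1=v\circ J$ in $\Omega\setminus D$. Then $v_1\in H^1(\Omega)$, and $v-v_1$ belongs to $\ker T$ up to an additive constant. By Pythagoras' theorem and a change of variables,
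\[
\|v\|^2\le\int_\Omega|\nabla v_1|^2dx\le C\int_D|\nabla v|^2dx=C\langle Tv,v\rangle.\qedhere
\]
\end{proof}

Let $u_0$ be the orthogonal projection of $h$ onto $\ker T$. It equals a constant $\varrho$ on $D$. Since $f$ has mean zero,
\begin{equation}\label{pc}
\int_\Omega\nabla u_0\cdot\nabla\phi\,dx=\int_{\partial\Omega}f\phi\,ds
\quad\text{for all }\phi\in H^1(\Omega)\text{ that are constant on }D.
\end{equation}
Thus $u_0$ is the potential of a perfect conductor. We have $\|u_0\|\le\|h\|$, and hence $|\varrho|\le C$ because $D\supset B_{b_0}(0)$. The function $u_0-\varrho$ is harmonic in $\Omega\setminus\overline D$ and vanishes on $\partial D$. With $B:=B_{b_1-\delta/2}(0)$, the usual local estimates for the Dirichlet problem \cite[Chapters 6 and 8]{GT} therefore give
\begin{equation}\label{reg}
u_0\in C^2(\overline B\setminus D),\qquad\|u_0\|_{C^{0,1}(\overline B)}\le C.
\end{equation}

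\section{Retrieval of the perfect conductor data}

We recall the two-constants theorem \cite[Chapters 3 and 4]{Ra}. Let $\mathcal O\subset\mathbb C$ be a bounded domain, $z_0\in\mathcal O$, and $S\subset\mathcal O$ a continuum, that is, a compact connected set with more than one point. Such a set is not polar. Hence there is $\kappa=\kappa(\mathcal O,S,z_0)\in(0,1]$ such that
\begin{equation}\label{two}
|F(z_0)|\le\bigl(\sup_S|F|\bigr)^{\kappa}\bigl(\sup_{\mathcal O}|F|\bigr)^{1-\kappa}
\end{equation}
for every bounded holomorphic function $F$ on $\mathcal O$.

\begin{proposition}\label{freq}
If $D,\widetilde D\in\mathfrak D$ satisfy \eqref{data}, then, with constants $C$ and $\kappa$,
\begin{equation}\label{data0}
\|u_0-\tilde u_0\|_{L^2(\partial\Omega)}\le C\varepsilon^\kappa.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{gap}, the function
\[
u_z=u_0+z(z-T_1)^{-1}(h-u_0),\qquad z\in\mathbb C\setminus[\lambda,1],
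\]
is holomorphic in $z$, and $\|u_z-u_0\|\le|z|\,\|h\|/\operatorname{dist}(z,[\lambda,1])$. For $z\ne0$ it solves $(I-T/z)u_z=h$. So \eqref{weak} shows that $u_z=u(\cdot,\omega)$ when $z=1/(1-k(\omega))$.

As $k$ is continuous and not constant, $\Sigma\setminus\{1\}$ contains a continuum. Fix one, and let $S\subset\mathbb C\setminus[0,1]$ be its image under $k\mapsto1/(1-k)$. Fix also a domain $\mathcal O\Subset\mathbb C\setminus[\lambda,1]$ containing $S\cup\{0\}$. If $\|g\|_{L^2(\partial\Omega)}=1$, then
\[
F(z)=\int_{\partial\Omega}(u_z-\tilde u_z)\,g\,ds
\]
is bounded by $C$ on $\mathcal O$ and by $C\varepsilon$ on $S$. Apply \eqref{two} at $z_0=0$ and take the supremum over $g$.
\end{proof}

\section{Recovery of the inclusion from the perfect conductor data}

From now on we use only \eqref{pc}, \eqref{reg} and \eqref{data0}. These pass to real and imaginary parts, so we may assume that $f\ne0$, $u_0$ and $\tilde u_0$ are real. Set
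\[
U=D\cup\widetilde D,\qquad \eta=\max_{\partial U}|u_0-\tilde u_0|.
\]
We show that $\eta$ is small, and that $u_0-\varrho$ cannot be too small near a point of $\partial D$. Both facts come from the same lemma.

\subsection{Convexity of spherical means}

\begin{lemma}\label{convex}
Let $G$ be an open subset of $B_R=B_R(0)$ whose boundary $\Gamma=\partial G\cap B_R$ is empty or of class $C^2$, with outer normal satisfying $x\cdot\nu_G(x)\ge0$ on $\Gamma$. Let $v\not\equiv0$ be real, harmonic in $G$, of class $C^2$ up to $\Gamma$, and zero on $B_R\setminus G$. Then
\[
H(r)=r^{1-d}\int_{\partial B_r}v^2\,ds,\qquad0<r<R,
\]
is positive and nondecreasing, and $\ln H$ is a convex function of $\ln r$.
\end{lemma}

\begin{proof}
Both $H$ and $E(r)=r^{2-d}\int_{B_r}|\nabla v|^2dx$ are locally Lipschitz. Integrate over $G\cap B_r$ the identities
\[
\nabla\cdot(v\nabla v)=|\nabla v|^2,\qquad
\nabla\cdot\bigl(|\nabla v|^2x-2(x\cdot\nabla v)\nabla v\bigr)=(d-2)|\nabla v|^2 .
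\]
On $\Gamma$ the first field vanishes. Since $\nabla v$ is normal to $\Gamma$, the second has normal component $-(x\cdot\nu_G)|\nabla v|^2\le0$. Thus, for almost every $r$,
\[
E=r^{2-d}\int_{\partial B_r}v\,\partial_rv\,ds=\frac r2H',\qquad
E'\ge2r^{2-d}\int_{\partial B_r}(\partial_rv)^2ds .
\]
So $H$ is nondecreasing, and the Cauchy--Schwarz inequality gives $E'H\ge2E^2/r=EH'$. Hence $rH'/H=2E/H$ is nondecreasing on the interval where $H>0$, which is the asserted convexity. That interval is all of $(0,R)$, because a convex function cannot tend to $-\infty$ at a finite point.
\end{proof}

In particular, let $v$ be bounded and harmonic in a ball $B_{9r}(y)$. Poisson's formula gives $v^2\le CH(3r)$ on $B_{2r}(y)$, and convexity between the radii $r$ and $9r$ yields the three-ball inequality
\begin{equation}\label{three}
\sup_{B_{2r}(y)}|v|^2\le C\sup_{B_r(y)}|v|\,\sup_{B_{9r}(y)}|v| .
\end{equation}

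\subsection{Continuation along rays}

\begin{proposition}\label{upper}
There are constants $C,\mu$ such that $\eta\le C(\ln\varepsilon^{-1})^{-\mu}$. If $d=2$ and both inclusions are $(a,A)$-analytic, then $\eta\le C\varepsilon^{\mu'}$, with $C,\mu'$ depending also on $a,A$.
\end{proposition}

\begin{proof}
Let $w=u_0-\tilde u_0$ in $\Omega$ and $w=0$ outside. With $\Phi$ the fundamental solution of the Laplacian, $\Delta\Phi=\delta_0$, put
\[
Q(x)=\int_{\partial\Omega}\partial_{\nu_\Omega(y)}\Phi(x-y)\,w(y)\,ds(y),\qquad P=w-Q .
\]
If $\phi\in C_c^\infty(\mathbb R^d\setminus\overline U)$, then $\int_\Omega\nabla w\cdot\nabla\phi\,dx=0$ by \eqref{pc}. Therefore
\[
\int_{\mathbb R^d}w\,\Delta\phi\,dx=\int_{\partial\Omega}w\,\partial_{\nu_\Omega}\phi\,ds=\int_{\mathbb R^d}Q\,\Delta\phi\,dx,
\]
and by Weyl's lemma $P$ is harmonic in all of $\mathbb R^d\setminus\overline U$. Let $R=2\operatorname{diam}\Omega$. By \eqref{data0}, $|Q|\le C\varepsilon^\kappa$ at a fixed distance from $\partial\Omega$, so
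\begin{equation}\label{P}
|P-w|\le C\varepsilon^\kappa\ \text{ on }\overline B,\qquad|P|\le C\varepsilon^\kappa\ \text{ outside }B_R(0).
\end{equation}
By \eqref{reg} and the maximum principle in $B_R(0)\setminus\overline B$, we also have $|P|\le C$ in $\mathbb R^d\setminus\overline U$.

Fix $x\in\partial U$. At $(1+t)x$ both gauges are at least $1+t$, so the ball $B_{t/L}((1+t)x)$ does not meet $\overline U$. Set
\[
q=1-\frac1{9Lb_1},\qquad t_j=q^jt_0,\qquad
\mathcal B_j=B_{t_j/(9L)}\bigl((1+t_j)x\bigr),\qquad M_j=\sup_{\mathcal B_j}|P| .
\]
On $\mathcal B_0$ we have $|y|\ge b_0p(y)\ge 8b_0t_0/9$, so we can fix the constant $t_0$ so that $\mathcal B_0$ lies outside $B_R(0)$. By the choice of $q$, the ball $\mathcal B_{j+1}$ lies in the double of $\mathcal B_j$. Thus \eqref{three} gives $M_{j+1}^2\le C_1M_j$ with a constant $C_1\ge1$, and by induction
\begin{equation}\label{chain}
M_j\le C_1M_0^{2^{-j}}\le C\varepsilon^{\kappa2^{-j}}.
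\end{equation}
Once $j$ exceeds a fixed constant, $(1+t_j)x\in B$. Then \eqref{reg}, \eqref{P} and \eqref{chain} imply
\[
|w(x)|\le C\bigl(q^j+\varepsilon^{\kappa2^{-j}}\bigr).
\]
As $\eta\le C$, we may assume that $\ell=\ln\varepsilon^{-1}$ is large. Choosing $2^j\le\sqrt\ell<2^{j+1}$, we get $|w(x)|\le C(\ell^{-\mu}+e^{-\kappa\sqrt\ell})$ with $\mu=\frac12\log_2(1/q)$. This proves the first assertion.

\smallskip
In the analytic case let $\gamma(s)=\Upsilon(s)e^{is}$. On the real axis $|\gamma'|\ge b_0$, and the derivative of $p\circ\gamma$ with respect to $\operatorname{Im}s$ is $-|\nabla p||\gamma'|\le-b_0/b_1$. By Cauchy's estimates, $\gamma$ therefore maps a disc of fixed radius about each real $s_0$ conformally into $B$, with $\gamma(s)\in D$ exactly when $\operatorname{Im}s>0$. The image contains $B_{2r_1}(\gamma(s_0))$ for a fixed $r_1\le\delta/2$. Odd reflection of $(u_0-\varrho)\circ\gamma$ continues $u_0$ harmonically from the exterior of $D$ to that ball, with a uniform bound. The same holds for $\tilde u_0$.

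Consequently $P$ agrees on $B_{r_1}(x)\setminus U$ with a function that is harmonic and bounded by $C$ in all of $B_{r_1}(x)$. Fix $j$ with $t_j(b_1+1/L)<r_1$. Slide $\mathcal B_j$ along the ray until its centre is $x$, in $N=\lceil9Lb_1\rceil$ steps no longer than its radius. Applying \eqref{three} to the continuation at each step, we obtain $|P(x)|\le C\varepsilon^{\kappa2^{-j-N}}$ from \eqref{chain}. The second assertion now follows from \eqref{P}.
\end{proof}

\subsection{The order of vanishing at the inclusion}

\begin{proposition}\label{lower}
There are constants $c,K,r_0$ such that, for all $D\in\mathfrak D$ and $x_0\in\partial D$,
\[
\sup_{B_r(x_0)}|u_0-\varrho|\ge c\,r^K,\qquad0<r\le r_0 .
\]
\end{proposition}

\begin{proof}
Write $v=u_0-\varrho$. We first claim that, for each fixed $r\in(0,\delta/2]$,
\begin{equation}\label{fixed}
\inf\bigl\{\|v\|_{L^2(B_r(x_0))}:D\in\mathfrak D,\ x_0\in\partial D\bigr\}>0 .
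\end{equation}
Otherwise these norms tend to zero along a sequence $(D_n,x_n)$. Passing to a subsequence, $v_n\rightharpoonup v_\infty$ in $H^1(\Omega)$, the $\Upsilon_n$ converge uniformly to the radial function of a domain $D_\infty$, and $x_n\to x_\infty\in\partial D_\infty$. By \eqref{pc},
\[
\int_\Omega\nabla v_\infty\cdot\nabla\phi\,dx=\int_{\partial\Omega}f\phi\,ds
\quad\text{for all }\phi\in C^\infty(\overline\Omega)\text{ vanishing near }\overline{D_\infty}.
\]
So $v_\infty$ is harmonic in $\Omega\setminus\overline{D_\infty}$, which is connected because $D_\infty\Subset B\Subset\Omega$ is bounded by a radial graph. As $v_\infty=0$ near $x_\infty$, it vanishes throughout this set. The last identity then gives $f=0$, a contradiction.

Next let $\nu$ be the outer normal of $D$. The $C^2$ bound on $\Upsilon$ gives a constant $\Lambda$ such that
\[
|\nu(x)-\nu(x_0)|\le\Lambda|x-x_0|,\qquad|(x-x_0)\cdot\nu(x)|\le\Lambda|x-x_0|^2\qquad(x\in\partial D).
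\]
After a dilation by a fixed factor we may assume that $\Lambda\le1/8$ and $B_1(x_0)\subset B$. We then move the origin so that $x_0=\nu(x_0)$. The inversion $x^*=x/|x|^2$ fixes $x_0$. Since $|x^*-x_0|=|x-x_0|/|x|$, it maps $B_r(x_0)$ into $B_{2r}(x_0)$ for $r\le1/2$. The Kelvin transform
\[
v^*(y)=|y|^{2-d}v(y^*),\qquad y\in B_{1/2}(x_0),
\]
is harmonic in $G=\{y\in B_{1/2}(x_0):y^*\notin\overline D\}$ and zero elsewhere.

We check the sign condition of Lemma \ref{convex} with centre $x_0$. A point of $\partial G\cap B_{1/2}(x_0)$ has the form $x^*$ with $x\in\partial D\cap B_1(x_0)$. The differential of the inversion at $x$ is a positive multiple of the reflection in $x^\perp$. Hence $\nu_G(x^*)=-\nu+2(x\cdot\nu)x^*$, where $\nu=\nu(x)$. Using $|x_0|=1$, we compute
\begin{align*}
|x|^2\,(x^*-x_0)\cdot\nu_G(x^*)
&=(1-2x\cdot x_0)\,x\cdot\nu+|x|^2\,x_0\cdot\nu\\
&=|x-x_0|^2\,x\cdot\nu-|x|^2\,(x-x_0)\cdot\nu .
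\end{align*}
Here $x\cdot\nu=\nu(x_0)\cdot\nu+(x-x_0)\cdot\nu\ge3/4$ and $|x|^2\le4$. The right-hand side is therefore at least $(\frac34-\frac12)|x-x_0|^2\ge0$.

So Lemma \ref{convex} applies to $v^*$; let $H$ be the corresponding function. By \eqref{reg}, $H(1/4)\le C$. By the monotonicity of $H$ and \eqref{fixed},
\[
H(1/8)\ge c\int_{B_{1/8}(x_0)}|v^*|^2dy\ge c'\int_{B_{1/16}(x_0)}v^2dx\ge c''.
\]
Thus $H(1/4)\le2^{2K}H(1/8)$ for a constant $K$. For $r\le1/8$, convexity now gives
\[
(8r)^{2K}H(1/8)\le H(r)\le C\sup_{B_{2r}(x_0)}v^2 .\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The set $\partial U$ is the radial graph of $\max(\Upsilon,\widetilde\Upsilon)$, so it is connected and $u_0(\partial U)$ is an interval $[\alpha,\beta]$. Since $\partial U\subset\partial D\cup\partial\widetilde D$, this interval lies in $\{\varrho\}\cup[\tilde\varrho-\eta,\tilde\varrho+\eta]$. Hence $\beta-\alpha\le2\eta$.

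The Lipschitz function $\phi=\chi_U\max(u_0-\beta,0)$ is constant on $D$ and vanishes on $\partial\Omega$. Inserting it in \eqref{pc} gives $\int_\Omega|\nabla\phi|^2dx=0$, so $u_0\le\beta$ in $U$. Likewise $u_0\ge\alpha$ in $U$. Therefore
\begin{equation}\label{osc}
|u_0-\varrho|\le2\eta\quad\text{in }U .
\end{equation}

Let $d_0=\max|\Upsilon-\widetilde\Upsilon|$, which we may suppose positive. Exchanging the inclusions if necessary, we have $d_0=\widetilde\Upsilon(\theta)-\Upsilon(\theta)$ for a unit vector $\theta$. At the point $x_0=\Upsilon(\theta)\theta\in\partial D$ the gauge of $\widetilde D$ is at most $1-d_0/b_1$. So $B_{c_1d_0}(x_0)\subset\widetilde D$ and $c_1d_0\le r_0$, where $c_1=\min(1/L,r_0)/b_1$. Proposition \ref{lower} and \eqref{osc} give $c(c_1d_0)^K\le2\eta$, and hence
\[
|D\Delta\widetilde D|\le Cd_0\le C'\eta^{1/K}.
\]
Both theorems now follow from Proposition \ref{upper}. Since $d_0\le b_1$, the exponents can be decreased so as to lie in $(0,1)$.
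\end{proof}

\begin{remark}\label{example}
The constants in Theorem \ref{thm2} must depend on $(a,A)$. We show this with oscillating boundaries, in the manner of \cite{AR}. Let $\Omega$ be the unit disc, $k_0=m=1$, $b_0=\delta=1/4$, $\varsigma=1/2$ and $\Sigma=(2,3)$. For large $n$, the functions $\Upsilon_\pm(s)=\frac12\pm n^{-4}\cos ns$ define analytic inclusions $D_\pm\in\mathfrak D$ with $|D_+\Delta D_-|=4n^{-4}$.

Let $u^\pm$ be their potentials for $f=e^{is}$, and let $w=u^+-u^-$. The rotation $\mathcal R$ by $\pi/n$ exchanges $D_+$ and $D_-$. Hence $u^\pm\circ\mathcal R=e^{i\pi/n}u^\mp$ and $w\circ\mathcal R=-e^{i\pi/n}w$. As $w$ is harmonic for $3/4\le r<1$ and has zero Neumann data at $r=1$, in that annulus
\[
w=\sum_{j\equiv n+1\ (\mathrm{mod}\ 2n)}c_j\,(r^{j}+r^{-j})\,e^{ijs}.
\]
Only indices $|j|\ge n-1$ occur. The uniform $H^1$ bound on $w$ controls its trace at $r=3/4$, so $|c_j|\le C(3/4)^{|j|}$. Thus \eqref{data} holds with $\varepsilon=C(3/4)^n$, which excludes a H\"older estimate with constants independent of $n$. Taking real parts gives the same conclusion for $f=\cos s$.
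\end{remark}

\end{document}
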